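\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ds}{/\!\!/}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}

\title[Skew Cauchy identity and summation by rows]{Symmetric Grothendieck
polynomials, the skew Cauchy identity, and summation by rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Yeliussizov's skew Cauchy identity for
symmetric Grothendieck polynomials and their duals. For single variables, each
side is a product over rows of one-dimensional sums, and these sums agree by a
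two-term cancellation. We also obtain a product formula for the two sides and
deduce the symmetry of both families of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

In the K-theory of Grassmannians, the role of Schur functions is played by the
symmetric (or stable) Grothendieck polynomials $G_\lambda$ of Fomin and
Kirillov \cite{fk}. Buch \cite{buch} expressed them as signed generating series
of set-valued tableaux. Lam and Pylyavskyy \cite{lp} showed that the dual basis
$\{g_\lambda\}$ enumerates reverse plane partitions. Both families have skew
versions $G^\beta_{\lambda\ds\mu}$, $g^\beta_{\lambda/\mu}$ depending on a
parameter $\beta$, which are defined in Section~\ref{sec:poly}. The value
$\beta=1$ gives the usual normalization, and $\beta=0$ gives skew Schur
functions.

The subject of this paper is the identity that links the two skew families.

\subsection{Skew Cauchy identity}
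Write $\xx=(x_1,x_2,\ldots)$ and $\yy=(y_1,y_2,\ldots)$.

\begin{theorem}[Yeliussizov {\cite[Theorems 1.1 and 5.1]{y19}}]\label{main}
For all partitions $\mu,\nu$, the following holds in
$\mathbb{Z}[\beta][[\xx,\yy]]$:
\[
\sum_{\lambda} G^\beta_{\lambda\ds\mu}(\xx)\, g^\beta_{\lambda/\nu}(\yy)
=\prod_{i,j}\frac{1}{1-x_iy_j}\,
\sum_{\kappa} G^\beta_{\nu\ds\kappa}(\xx)\, g^\beta_{\mu/\kappa}(\yy).
\]
\end{theorem}

The proof in \cite{y19} rests on commutation relations and a Yang--Baxter-type
identity for deformed Schur operators, which take several pages to verify.
Gunna and Zinn-Justin \cite[Section~6]{gzj} obtained the theorem from RLL
relations for vertex models. Iwao, Motegi and Scrimshaw \cite[Theorem~4.7]{ims}
obtained it after realizing both families by free fermions. These two papers
also cover the more general canonical polynomials, which we do not consider.
There is also a quick formal deduction from the branching rules and the ordinary
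Cauchy identity, see Gorin and Korotkikh \cite[Proposition~2.5]{gk}. It takes as
input the case $\mu=\nu=\varnothing$, that is, the duality theorem of \cite{lp}.
For a finite-sum form of that case, see Lascoux and Naruse \cite{ln} and the
bijective proof of Numata \cite{numata}.

\subsection{Summation by rows}
We prove Theorem~\ref{main} directly from the definitions, by computing both
sides for single variables $x,y$. The parts of $\lambda$ and of $\kappa$ range
over independent intervals, and the weights factor over the parts. The first
part of $\lambda$ contributes $1/(1-xy)$. Every other part, on either side,
contributes a value of one finite sum $S(r,s)$, and the theorem comes down to
the fact that $S(r,s)$ depends only on $\min(r,s)$. No Yang--Baxter equation,
determinant or insertion algorithm is involved, and neither duality nor symmetry
of the polynomials is assumed.

Several ingredients are known. The reduction to single variables is Fomin's
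\cite{fomin} and is used in \cite{y19}. The single variable formulas, which we
reprove, are those of \cite[Proposition~4.3]{y19} written by rows; for $G$ see
also Motegi and Sakai \cite[Proposition~3.4]{ms}. For $\beta=0$ our computation
becomes the classical row-by-row proof for Schur functions, due to Gessel
\cite{gessel} (see \cite[Section~3]{betea}). There the two sums match term by
term. For $\beta\neq0$ the intervals have different lengths in general, and our
contribution is the observation that the surplus terms cancel row by row. A
related telescoping of geometric weights was used by Warren and Windridge
\cite{ww} for particles with blocking and pushing.

\section{Partitions and Schur operators}

A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is padded with infinitely
many zeros and identified with its Young diagram, drawn with row $1$ on top. For
$\mu\subseteq\lambda$, the number of boxes of $\lambda/\mu$ is $|\lambda/\mu|$.
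We write $\mu\prec\lambda$ if $\lambda/\mu$ has at most one box in each column
(a \emph{horizontal strip}), that is, if
\[
\lambda_{i+1}\le\mu_i\le\lambda_i\qquad\text{for all } i\ge1.
\]
Put $n_+=\max(n,0)$, and let $[P]$ be $1$ if the statement $P$ is true and $0$
if it is false.

Take the free $\mathbb{Z}[\beta]$-module spanned by all partitions, with the
bilinear form $\langle\lambda,\mu\rangle=[\lambda=\mu]$. The \emph{Schur
operators} $u_j$ and $d_j$ respectively add and delete a box at the bottom of
column $j$, and give $0$ when the result is not a partition \cite{fomin}. Thus
$u_jd_j$ fixes a partition whose column $j$ ends in a removable box, and kills
all other partitions. As in \cite{y19}, set
\begin{gather*}
\widetilde u_j=u_j-\beta u_jd_j,\qquad
\widetilde d_j=d_j+\beta d_j^2+\beta^2d_j^3+\cdots,\\
A(x)=\cdots(1+x\widetilde u_2)(1+x\widetilde u_1),\qquad
B(y)=(1+y\widetilde d_1)(1+y\widetilde d_2)\cdots.
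\end{gather*}
We shall need only the matrix entries of $A(x)$ and $B(y)$.

\section{Symmetric skew Grothendieck polynomials}\label{sec:poly}

\begin{definition}[{\cite[Definition~4.1]{y19}}]\label{def}
For partitions $\lambda,\mu$, let
\begin{align*}
G^\beta_{\lambda\ds\mu}(x_1,\ldots,x_n)
 &=\langle A(x_n)\cdots A(x_1)\,\mu,\ \lambda\rangle,\\
g^\beta_{\lambda/\mu}(y_1,\ldots,y_m)
 &=\langle B(y_m)\cdots B(y_1)\,\lambda,\ \mu\rangle.
\end{align*}
Since $A(0)=B(0)=1$, the coefficient of a monomial does not change when further
variables are appended. This defines the series $G^\beta_{\lambda\ds\mu}(\xx)$
and $g^\beta_{\lambda/\mu}(\yy)$. For $\mu=\varnothing$ we write
$G^\beta_\lambda$ and $g^\beta_\lambda$.
\end{definition}

\begin{proposition}\label{single}
In a single variable,
\begin{align}
G^\beta_{\lambda\ds\mu}(x)&=[\mu\prec\lambda]\;x^{|\lambda/\mu|}
 \prod_{i\ge1}(1-\beta x)^{[\lambda_{i+1}<\mu_i]},\label{G1}\\
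g^\beta_{\lambda/\mu}(y)&=[\mu\subseteq\lambda]\;y^{|\lambda/\mu|}
 \prod_{i\ge1}(\beta/y)^{(\lambda_{i+1}-\mu_i)_+}.\label{g1}
\end{align}
\end{proposition}

\begin{proof}
Applied to $\mu$, the operator $A(x)$ treats the columns from left to right.
When its $j$th factor acts, columns $j$ and $j+1$ are still those of $\mu$. This
factor either adds a box, with weight $x$, or keeps the column. Keeping it has
weight $1-\beta x$ if the column ends in a removable box of $\mu$, and weight
$1$ otherwise. Each $\lambda\succ\mu$ is reached exactly once, because columns
of $\lambda$ followed by the remaining columns of $\mu$ always form a partition.
Row $i$ of $\mu$ ends in a removable box with no box of $\lambda$ below it
exactly when $\lambda_{i+1}<\mu_i$. This gives \eqref{G1}.

Applied to $\lambda$, the operator $B(y)$ treats the columns from right to left,
and so reaches each $\mu\subseteq\lambda$ exactly once. Deleting $k\ge1$ boxes
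from a column has weight $y\beta^{k-1}=y^k(\beta/y)^{k-1}$. This is $y$ for each
deleted box and $\beta/y$ for each vertically adjacent pair of deleted boxes.
Rows $i$ and $i+1$ of $\lambda/\mu$ contain $(\lambda_{i+1}-\mu_i)_+$ such
pairs, which gives \eqref{g1}.
\end{proof}

\section{Skew Cauchy identity}

The case of single variables is the following relation.

\begin{theorem}\label{comm}
We have $\displaystyle B(y)A(x)=\frac{1}{1-xy}\,A(x)B(y)$.
\end{theorem}

Its proof needs one lemma. For integers $r\ge0$ and $s\in\mathbb{Z}$, define the
polynomial
\[
S(r,s)=\sum_{k=0}^{r}q^k\,(1-qt)^{[k<r]}\,t^{(k-s)_+}\ \in\mathbb{Z}[q,t].
\]

\begin{lemma}\label{key}
$S(r,s)$ depends only on $p=\min(r,s)$. Namely, $S(r,s)=S(p_+,p)$.
\end{lemma}

\begin{proof}
If $r\le s$, all exponents $(k-s)_+$ vanish, so $S(r,s)=S(r,r)$. If $r\ge s$,
then
\[
S(r+1,s)-S(r,s)=q^{r+1}t^{r+1-s}-qt\cdot q^{r}t^{r-s}=0,
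\]
so $S(r,s)=S(s_+,s)$ by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comm}]
Fix $\mu,\nu$. We must show that $L=R/(1-xy)$, where
\begin{align*}
L&=\langle B(y)A(x)\mu,\nu\rangle
  =\sum_\lambda G^\beta_{\lambda\ds\mu}(x)\,g^\beta_{\lambda/\nu}(y),\\
R&=\langle A(x)B(y)\mu,\nu\rangle
  =\sum_\kappa G^\beta_{\nu\ds\kappa}(x)\,g^\beta_{\mu/\kappa}(y).
\end{align*}
Put $q=xy$ and $t=\beta/y$, so that $qt=\beta x$. Put also
\[
\rho_i=\max(\mu_i,\nu_i),\qquad \sigma_i=\min(\mu_i,\nu_i),\qquad
w=x^{|\rho/\mu|}y^{|\rho/\nu|}=x^{|\nu/\sigma|}y^{|\mu/\sigma|}.
\]
By Proposition~\ref{single}, the sums $L$ and $R$ run respectively over
\[
\lambda_1\ge\rho_1,\quad \rho_{i+1}\le\lambda_{i+1}\le\mu_i
\qquad\text{and}\qquad
\nu_{i+1}\le\kappa_i\le\sigma_i\qquad(i\ge1).
\]
These inequalities already force $\lambda$ and $\kappa$ to be partitions, so the
parts vary independently. If $\nu_{i+1}>\mu_i$ for some $i$, then $L=R=0$.
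Otherwise all the intervals are nonempty, and all but finitely many equal
$\{0\}$.

Insert \eqref{G1} and \eqref{g1}, and sum over each part separately, writing
$\lambda_{i+1}=\rho_{i+1}+k$ and $\kappa_i=\sigma_i-k$. The sum over $\lambda_1$
is the geometric series $1/(1-q)$, and we get
\begin{align*}
L&=w\sum_\lambda q^{|\lambda/\rho|}\prod_{i\ge1}
   (1-qt)^{[\lambda_{i+1}<\mu_i]}\,t^{(\lambda_{i+1}-\nu_i)_+}\\
 &=\frac{w}{1-q}\prod_{i\ge1}S(\mu_i-\rho_{i+1},\ \nu_i-\rho_{i+1}),\\[4pt]
R&=w\sum_\kappa q^{|\sigma/\kappa|}\prod_{i\ge1}
   (1-qt)^{[\nu_{i+1}<\kappa_i]}\,t^{(\mu_{i+1}-\kappa_i)_+}\\
 &=w\prod_{i\ge1}S(\sigma_i-\nu_{i+1},\ \sigma_i-\mu_{i+1}).
\end{align*}
In the $i$th factor of either product, the smaller of the two arguments is
$\sigma_i-\rho_{i+1}$. By Lemma~\ref{key}, the products agree factor by factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use Theorem~\ref{comm} to move each $B(y_j)$ past each $A(x_i)$:
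\begin{multline*}
B(y_m)\cdots B(y_1)\,A(x_n)\cdots A(x_1)\\
=\prod_{i\le n,\ j\le m}\frac1{1-x_iy_j}\;
A(x_n)\cdots A(x_1)\,B(y_m)\cdots B(y_1).
\end{multline*}
Apply both sides to $\mu$ and take the coefficient of $\nu$. By
Definition~\ref{def}, this is the theorem in the variables $x_1,\ldots,x_n$ and
$y_1,\ldots,y_m$. A given monomial involves finitely many variables. It also
receives contributions from only finitely many $\lambda$, since
$G^\beta_{\lambda\ds\mu}$ has no terms of degree below $|\lambda|-|\mu|$. Hence
the identity holds for $\xx$ and $\yy$.
\end{proof}

\begin{remark}
For example, $\mu=(2)$ and $\nu=(1)$ give $w=y$ and
\[
(1-q)L=y\,S(2,1)=y\bigl((1-qt)(1+q)+q^2t\bigr)
=y\bigl((1-qt)+q\bigr)=y\,S(1,1)=R.
\]
\end{remark}

\begin{remark}
Lemma~\ref{key} has a probabilistic meaning. Suppose $0<qt<1$ and let $\xi$ be a
geometric random variable with $\mathbb{P}(\xi\ge k)=(qt)^k$ for $k\ge0$. For
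$0\le k\le r$, the probability that $\min(\xi,r)=k$ is $(qt)^k(1-qt)^{[k<r]}$.
Since $(k-s)_+=k-\min(k,s)$, we have
\[
S(r,s)=\mathbb{E}\,t^{-\min(\xi,r,s)}.
\]
For the connection between Grothendieck polynomials and geometric jumps with
blocking, see \cite{ims2}.
\end{remark}

\begin{remark}
Replace $\beta$ by an independent parameter $\beta_i$ in the $i$th factors of
\eqref{G1} and \eqref{g1}, and take the results as the entries of $A(x)$ and
$B(y)$. The proof goes through with $t=\beta_i/y$ in the $i$th factors of $L$
and $R$. Refined identities of this kind are proved by free fermions in
\cite{ims}.
\end{remark}

\subsection{Corollaries}
Evaluating $S(p_+,p)$ gives both sides of the single variable identity in closed
form.

\begin{corollary}[Product formula]
Keep the notation of the proof of Theorem~\ref{comm}. If $\nu_{i+1}\le\mu_i$ for
all $i$, then $(1-xy)L=R=w\prod_{i\ge1}F(\sigma_i-\rho_{i+1})$, where
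\[
F(p)=\begin{cases}
(\beta/y)^{-p}, & p\le0,\\
(1-\beta x)\bigl(1+xy+\cdots+(xy)^{p-1}\bigr)+(xy)^p, & p>0.
\end{cases}
\]
\end{corollary}

In \cite{y19}, the symmetry of the two families is derived from the local
relations between the operators. It can instead be read off from
Theorem~\ref{main}.

\begin{corollary}[Symmetry]
The series $G^\beta_{\lambda\ds\mu}(\xx)$ and $g^\beta_{\lambda/\nu}(\yy)$ are
symmetric.
\end{corollary}

\begin{proof}
By Proposition~\ref{single}, setting $\beta=0$ turns $G^\beta_\lambda$ and
$g^\beta_\lambda$ into the Schur function $s_\lambda$, and each power of $\beta$
raises the degree in the former and lowers it in the latter. So $s_\lambda$ is
the lowest degree part of $G^\beta_\lambda$ and the highest degree part of
$g^\beta_\lambda$. As the $s_\lambda$ are linearly independent, there is no
nontrivial linear relation, finite or infinite, among the $G^\beta_\lambda$, and
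no finite one among the $g^\beta_\lambda$.

Let $\Omega=\prod_{i,j}(1-x_iy_j)^{-1}$. The cases $\mu=\varnothing$ and
$\nu=\varnothing$ of Theorem~\ref{main} read
\[
\sum_\lambda G^\beta_\lambda(\xx)\,g^\beta_{\lambda/\nu}(\yy)
 =\Omega\,G^\beta_\nu(\xx),\qquad
\sum_\lambda G^\beta_{\lambda\ds\mu}(\xx)\,g^\beta_\lambda(\yy)
 =\Omega\,g^\beta_\mu(\yy).
\]
The first right-hand side is symmetric in $\yy$, hence so is the coefficient of
each $G^\beta_\lambda(\xx)$. The second is symmetric in $\xx$, and each monomial
in $\xx$ occurs for only finitely many $\lambda$. Hence the coefficient of each
$g^\beta_\lambda(\yy)$ is symmetric in $\xx$.
\end{proof}

\begin{remark}
Definition~\ref{def} agrees with the tableau descriptions of \cite{buch,lp}, as
shown in \cite[Theorem~4.6]{y19}. Indeed, record for each $k$ the partition
$\lambda^k$ formed by $\mu$ and the boxes containing an entry at most $k$. In a
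set-valued tableau, the letter $k$ fills the horizontal strip
$\lambda^k/\lambda^{k-1}$ and an arbitrary set of removable boxes of
$\lambda^{k-1}$ with no box of $\lambda^k$ below them. Each of the latter has
weight $-\beta x_k$, which yields \eqref{G1}. In a reverse plane partition, $k$
fills an arbitrary skew shape $\lambda^k/\lambda^{k-1}$, with weight \eqref{g1}.
Summing over chains gives the operator products of Definition~\ref{def}, up to
the order of the variables.
\end{remark}

\begin{thebibliography}{99}

\bibitem{betea}
D.~Betea, C.~Boutillier, J.~Bouttier, G.~Chapuy, S.~Corteel, and M.~Vuleti\'c,
\emph{Perfect sampling algorithms for Schur processes}, arXiv:1407.3764.

\bibitem{buch}
A.~S.~Buch, \emph{A Littlewood--Richardson rule for the K-theory of
Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem{fomin}
S.~Fomin, \emph{Schur operators and Knuth correspondences}, J. Combin. Theory
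Ser. A \textbf{72} (1995), 277--292.

\bibitem{fk}
S.~Fomin and A.~N.~Kirillov, \emph{Grothendieck polynomials and the Yang--Baxter
equation}, Proc. Formal Power Series and Algebraic Combinatorics, DIMACS, 1994.

\bibitem{gessel}
I.~M.~Gessel, \emph{Counting paths in Young's lattice}, J. Statist. Plann.
Inference \textbf{34} (1993), 125--134.

\bibitem{gk}
V.~Gorin and S.~Korotkikh, \emph{On the Martin boundary for discrete TASEP},
arXiv:2510.23430.

\bibitem{gzj}
A.~Gunna and P.~Zinn-Justin, \emph{Vertex models for canonical Grothendieck
polynomials and their duals}, Algebr. Comb. \textbf{6} (2023); arXiv:2009.13172.

\bibitem{ims}
S.~Iwao, K.~Motegi, and T.~Scrimshaw, \emph{Free fermions and canonical
Grothendieck polynomials}, Algebr. Comb. \textbf{7} (2024); arXiv:2211.05002.

\bibitem{ims2}
S.~Iwao, K.~Motegi, and T.~Scrimshaw, \emph{Free fermionic probability theory
and K-theoretic Schubert calculus}, arXiv:2311.01116.

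\bibitem{lp}
T.~Lam and P.~Pylyavskyy, \emph{Combinatorial Hopf algebras and K-homology of
Grassmannians}, Int. Math. Res. Not. (2007), rnm125.

\bibitem{ln}
A.~Lascoux and H.~Naruse, \emph{Finite sum Cauchy identity for dual Grothendieck
polynomials}, Proc. Japan Acad. Ser. A \textbf{90} (2014), 87--91.

\bibitem{ms}
K.~Motegi and K.~Sakai, \emph{K-theoretic boson-fermion correspondence and
melting crystals}, arXiv:1311.6076.

\bibitem{numata}
Y.~Numata, \emph{A bijective proof of the Cauchy identity for Grothendieck
polynomials}, arXiv:1604.00104.

\bibitem{ww}
J.~Warren and P.~Windridge, \emph{Some examples of dynamics for Gelfand--Tsetlin
patterns}, Electron. J. Probab. \textbf{14} (2009); arXiv:0812.0022.

\bibitem{y19}
D.~Yeliussizov, \emph{Symmetric Grothendieck polynomials, skew Cauchy
identities, and dual filtered Young graphs}, J. Combin. Theory Ser. A
\textbf{161} (2019), 453--485; arXiv:1711.09544.

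\end{thebibliography}

\end{document}
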